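\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\bK}{\mathbf K}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\s}{\underline s}
\newcommand{\Sg}{S[\mathfrak g^*]}
\newcommand{\wt}{\widetilde}
\newcommand{\Hlo}{\ensuremath{(\mathrm H_*)}}
\newcommand{\Hup}{\ensuremath{(\mathrm H^*)}}
\newcommand{\Hre}{\ensuremath{(\mathrm H_{\mathbb R})}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
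\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[A sharp criterion for realizing DM and DPV modules]{A sharp criterion and a duality theorem for the geometric realization of Dahmen-Micchelli and De Concini-Procesi-Vergne modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus act on the complement of an arbitrary arrangement of coordinate subspaces. We determine exactly when its equivariant K-theory realizes the associated dual Dahmen-Micchelli module, and exactly when the index of transversally elliptic operators realizes the associated De Concini-Procesi-Vergne module. This gives the optimal range for a theorem of Cavazzani and Moci, and proves their two conjectures on local modules. The main tool is an integral Poincar\'e duality for transversally elliptic symbols, valid for every torus action on a manifold of finite type.
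\end{abstract}

\maketitle

\section{Introduction}

A finite list $X$ of characters of a torus $G$ gives rise to a \emph{vector partition function} and to its continuous counterpart, the \emph{multivariate spline}. Their local pieces solve difference and differential equations indexed by the cocircuits of $X$. The solutions form the \emph{Dahmen-Micchelli (DM) modules}, which are the smallest members of the flags of \emph{De Concini-Procesi-Vergne (DPV) modules}.

The list also defines a representation $M_X$. De Concini, Procesi and Vergne \cite{DPV1,DPV3} realized the DPV modules through index theory on the open sets $M_X^{\geq k}$ of orbits of dimension at least $k$. Cavazzani and Moci \cite[Theorems 5.4 and 5.5]{CM} realized the dual modules as the equivariant K-theory of compact models of these sets, and more generally of complements of subspaces indexed by flats of $X$. They also attached modules and an open set $M_X^\T$ to \emph{every} family $\T$ of sublists closed under supersets. They conjectured a realization for the families coming from big cells, and left open the general form of the duality.

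We decide the realization problem for every $\T$. Let $S_X^\T$ be the compact model of $M_X^\T$. Let $\Sigma$ be the simplicial complex of the supports of the removed points, and $\Sigma_B$ its restriction to $B\subseteq X$. In the following statements, which make up Theorem \ref{main}, the vanishing is required for all nonempty $B$ and all $i\geq\rk B-1$.
\begin{itemize}
\item[a)] $K^1_G(S_X^\T)=0$ if and only if $\wt H_i(\Sigma_B;\Z)=0$. In this case $K^0_G(S_X^\T)$ is the dual module $DM_\T^*(X)$.
\item[b)] $K^1_G(T^*_GM_X^\T)=0$ if and only if $\wt H^i(\Sigma_B;\Z)=0$. In this case the index identifies $K^0_G(T^*_GM_X^\T)$ with the DPV module $\wt{\mathcal F}_\T(X)$.
\item[c)] The same two statements hold for real equivariant cohomology and the infinitesimal index, with the single condition $\wt H^i(\Sigma_B;\R)=0$.
\end{itemize}
The three conditions are pairwise inequivalent, and they depend on $X$ only through its matroid. They hold for the families treated in \cite{CM,DPV1,DPV3} and for all semistable loci. In particular Conjectures 6.1 and 6.2 of \cite{CM} are true (Theorem \ref{local}).

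Fact b) rests on a duality that needs neither linearity nor any combinatorial hypothesis (Theorem \ref{duality}). For a $G$-manifold $M$ of finite type, the index pairing identifies $K^*_G(T^*_GM)$, modulo torsion, with an explicit submodule of the dual of the equivariant K-theory of $M$. The torsion subgroups on the two sides agree after a shift of degree. When the conditions in a) and b) fail we do not compute the groups, but this duality still relates them.

The closest earlier results are the following. Luo, Matsumura and Moore \cite{LMM} showed that the equivariant cohomology of a moment-angle complex is a quotient of the face ring exactly when its odd part vanishes, and exactly when a certain sequence is regular. Our Lemma \ref{regular} is a K-theoretic analogue. For smooth toric varieties, Baggio \cite{Ba} related such algebraic conditions in algebraic K-theory to the homology of the fan. For toric orbifolds, presentations of the K-ring are given in \cite{BH,GHHK}, and torsion is studied in \cite{Hu}. The splitting of $K^*_G(T^*_GM)$ along the strata is due to Atiyah and Singer \cite{At}; see also \cite{Pa}. Kasparov \cite{Ka} has a Poincar\'e duality for transversally elliptic operators in terms of noncommutative symbol algebras, whereas ours concerns Atiyah's group itself.

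\tableofcontents

\section{Recalls on Representation Theory and Combinatorics}

\subsection{First notations}
Let $G$ be a compact torus of dimension $d$, with character lattice $\Gamma\subset V=\mathfrak g^*$. The element of $R(G)$ given by $\gamma\in\Gamma$ is written $\tau_\gamma$. It acts on the group $\mathcal C[\Gamma]$ of functions $\Gamma\to\Z$ by $\tau_\gamma f(x)=f(x-\gamma)$. We identify $f\in\mathcal C[\Gamma]$ with the linear form $u\mapsto (uf)(0)$ on $R(G)$.

Let $X$ be a list of $n$ nonzero elements of $\Gamma$ spanning $V$. For $A\subseteq X$ put $\nabla_A=\prod_{a\in A}(1-\tau_a)\in R(G)$ and $d_A=\prod_{a\in A}a\in\Sg$. The latter acts on distributions on $V$ by differentiation. We write $\langle A\rangle$, $\rk A$ and $C(A)$ for the span, the rank and the cone of $A$. The subspaces $\s=\langle A\rangle$ are called \emph{rational}, and $G_{\s}$ is the subtorus with Lie algebra $\s^\perp$.

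Throughout, $\T\subseteq 2^X$ is closed under supersets, with $X\in\T$ and $\emptyset\notin\T$. It is equivalent to give the simplicial complex
$$\Sigma=\{B\subseteq X\mid X\setminus B\in\T\},$$
which contains $\emptyset$ but not $X$. We put $\Sigma_B=\Sigma\cap2^B$.

\subsection{DM and DPV modules}
Consider the ideals $\mathcal J^\nabla_\T=(\nabla_A)_{A\in\T}$ and $\mathcal J^\partial_\T=(d_A)_{A\in\T}$. The \emph{dual modules} of \cite{CM} are
$$DM^*_\T(X)=R(G)/\mathcal J^\nabla_\T,\qquad D^*_\T(X)=\Sg/\mathcal J^\partial_\T.$$

The DPV module $\wt{\mathcal F}(X)$ consists of the $f\in\mathcal C[\Gamma]$ such that, for each rational $\s$, the support of $\nabla_{X\setminus\s}f$ lies in finitely many translates of $\s$. Its differentiable version $\wt{\mathcal G}(X)$ is generated over $\Sg$ by the tempered distributions $f$ such that each $d_{X\setminus\s}f$ is the direct image of a distribution on $\s$. We define
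$$\wt{\mathcal F}_\T(X)=\{f\in\wt{\mathcal F}(X)\mid\mathcal J^\nabla_\T f=0\},\qquad
\wt{\mathcal G}_\T(X)=\{f\in\wt{\mathcal G}(X)\mid\mathcal J^\partial_\T f=0\}.$$
The family $\{A\mid\rk(X\setminus A)<k\}$ gives the $k$-th terms of the DPV flags.

Suppose that $\T$ contains the \emph{cocircuits}, that is, the lists $X\setminus\s$ with $\s$ a rational hyperplane. Then the two modules consist of all the solutions of their equations. They are the DM modules
$$DM_\T(X)=\Hom_\Z(DM^*_\T(X),\Z),\qquad D_\T(X)=\Hom_\R(D^*_\T(X),\R).$$

\subsection{Some representations}
Let $M_X$ be the sum of the complex lines with characters $a\in X$, and let $S_X$ be its unit sphere. Fix $0<\varepsilon<1/\sqrt n$ and put
$$M_X^\T=\bigl\{z\in M_X\mid \{a: z_a\neq0\}\notin\Sigma\bigr\},\qquad
S_X^\T=\bigl\{z\in S_X\mid \{a:|z_a|\geq\varepsilon\}\notin\Sigma\bigr\}.$$
A $G$-manifold has \emph{finite type} if it is the interior of a compact smooth $G$-manifold with possibly empty boundary.

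\begin{lemma}\label{model}
The manifold $M_X^\T$ has finite type, and $S_X^\T\hookrightarrow M_X^\T$ is an equivariant homotopy equivalence.
\end{lemma}
\begin{proof}
The function $|z|^2+\sum_{A\in\T}(\sum_{a\in A}|z_a|^2)^{-1}$ on $M_X^\T$ is proper and invariant. Being rational, it has finitely many critical values. This gives the first claim.

Put $m(z)=\max_{B\notin\Sigma}\min_{b\in B}|z_b|>0$. Shrink to modulus $m(z)$ the coordinates of larger modulus, and normalize the result to a unit vector $r(z)$. If $B$ attains the maximum, then $|r(z)_b|\geq1/\sqrt n$ on $B$, so $r(z)\in S_X^\T$. The segment from $z$ to $r(z)$ has constant support. If $z\in S_X^\T$, its points have norm at most $1$ and coordinates of modulus at least $\varepsilon$ on $B$, so its radial projection stays in $S_X^\T$. Hence $r$ is a homotopy inverse.
\end{proof}

\subsection{Three conditions}
\begin{definition}
We say that $\T$ satisfies \Hlo, \Hup, or \Hre\ if, respectively,
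$$\wt H_i(\Sigma_B;\Z)=0,\qquad \wt H^i(\Sigma_B;\Z)=0,\qquad\text{or}\qquad\wt H^i(\Sigma_B;\R)=0$$
for every nonempty $B\subseteq X$ and every $i\geq\rk B-1$.
\end{definition}
By universal coefficients, \Hup\ implies \Hlo, which implies \Hre.

\begin{proposition}\label{families}
Condition \Hup\ holds in the following cases.
\begin{itemize}
\item[i)] $\Sigma=\{B\mid\langle B\rangle\in\mathcal Q\}$, where $\mathcal Q$ is a nonempty set of proper rational subspaces, closed under passing to smaller ones.
\item[ii)] $\Sigma=\{B\mid\lambda\notin C(B)\}$, where $0\neq\lambda\in C(X)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $r=\rk B$. We may assume that $\Sigma_B$ is not the full simplex on $B$.

In case i), $B'\mapsto B\cap\langle B'\rangle$ is a closure operator on the nonempty faces of $\Sigma_B$. So $\Sigma_B$ is homotopy equivalent to the order complex of the closed faces. Their ranks lie between $1$ and $r-1$, so this complex has dimension at most $r-2$.

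In case ii) we have $\lambda\in\langle B\rangle$. By Farkas' lemma, $\Sigma_B$ is the nerve of the convex sets $\{u\in\langle B\rangle^*\mid u(\lambda)=-1,\ u(b)\geq0\}$, $b\in B$. Intersect them with a large cube. By the nerve theorem, $\Sigma_B$ is homotopy equivalent to a compact polyhedron in $\R^{r-1}$, which has no reduced cohomology in degrees $\geq r-1$.
\end{proof}

Case i) is the setting of \cite[Theorem 5.5]{CM}. In case ii), $M_X^\T$ is the semistable locus of $\lambda$, which need not be generic.

\subsection{Some examples}\label{examples}
Suppose that $\T$ consists of the sublists meeting every member of a family $\mathbb B$ of bases. The complex $\Delta=2^X\setminus\T$ has facets $X\setminus B$, $B\in\mathbb B$. For $B\notin\Sigma$, the link of $X\setminus B$ in $\Delta$ is Alexander dual to $\Sigma_B$. Hence \Hup\ and \Hre\ become Reisner's conditions for $\Delta$ to be Cohen-Macaulay over $\Z$ and over $\R$.

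Let $\Sigma$ be the six-vertex triangulation of $\R P^2$, and let $X$ consist of six vectors in general position in $\Z^3$. For $|B|\leq2$ the complex $\Sigma_B$ is a simplex, and no subcomplex of $\Sigma$ has integral homology in degree $2$. So \Hlo\ holds. However, \Hup\ fails because $H^2(\Sigma;\Z)=\Z/2$.

Let $\Delta$ be a triangulation of $\R P^3$ with $n$ vertices, and let $X$ be in general position in $\Z^{n-4}$. Then \Hre\ holds. However, \Hlo\ fails because $\wt H_{d-1}(\Sigma;\Z)\cong H^2(\Delta;\Z)=\Z/2$.

\section{Acyclicity of modules}

Let $I\subset\Z[x_a: a\in X]$ be the ideal generated by the monomials $\prod_{a\in A}x_a$, $A\in\T$. Fix a finite free resolution $F$ of $\Z[x]/I$. For a $\Z[x]$-algebra $R$ put $F_R=F\otimes_{\Z[x]}R$. We call $F_R$ \emph{acyclic} if it has no homology in positive degrees.

\begin{lemma}\label{acyclic}
Let $R$ be a regular noetherian ring. Then $F_R$ is acyclic if and only if
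$$\wt H_i(\Sigma_B;k(\mathfrak p))=0\quad\text{for } i\geq\hgt\mathfrak p-1$$
whenever $\mathfrak p$ is a prime of $R$, $B\neq\emptyset$, and $x_b\in\mathfrak p$ for all $b\in B$.
\end{lemma}
\begin{proof}
Let $k=k(\mathfrak p)$ be the residue field, and let $l(\mathfrak p)$ be the top degree in which $F_k$ has homology ($-\infty$ if there is none). The complex $F_{R_{\mathfrak p}}$ is homotopy equivalent to a minimal free complex of length $l(\mathfrak p)$. If $F_R$ is acyclic, then $l(\mathfrak p)\leq\hgt\mathfrak p$ because $R_{\mathfrak p}$ is regular. Conversely, assume this inequality for all $\mathfrak p$. If $F_R$ were not acyclic, we could localize at a minimal prime of the support of its higher homology. This would contradict the acyclicity lemma of Peskine and Szpiro \cite[Lemma 20.11]{Ei}: a free complex whose length is at most the depth of the local ring, and whose higher homology has finite length, is acyclic.

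It remains to compute $l(\mathfrak p)$. Let $A=\{a\mid x_a\in\mathfrak p\}$. The homology of $F_k$ is $\Tor^{k[x]}(k[x]/I,k)$, taken at a point where exactly the coordinates in $A$ vanish. Near this point, $I$ is generated by the ideal
$$I_A=\Bigl(\prod_{a\in A\setminus B}x_a\Bigr)_{B\in\Sigma_A}\subseteq k[x_a:a\in A].$$
So $l(\mathfrak p)$ is the projective dimension of the quotient by $I_A$. If $A\in\Sigma$ this quotient is zero. Otherwise $I_A$ is Alexander dual to the Stanley-Reisner ideal of $\Sigma_A$. By Terai's theorem, $l(\mathfrak p)$ is then the regularity of the latter ideal, which is given by Hochster's formula \cite[Theorem 5.59 and Corollary 5.12]{MS}. In both cases
$$l(\mathfrak p)=\sup\{i+2\mid \wt H_i(\Sigma_B;k)\neq0\text{ for some }\emptyset\neq B\subseteq A\}.\qedhere$$
\end{proof}

We make $R(G)$ and $\Sg$ into $\Z[x]$-algebras by $x_a\mapsto\nabla_a$ and $x_a\mapsto a$.

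\begin{proposition}\label{algebra}
\leavevmode
\begin{itemize}
\item[i)] \Hlo\ holds if and only if $F_{R(G)}$ is acyclic.
\item[ii)] \Hup\ holds if and only if \Hlo\ holds and $DM^*_\T(X)$ has no $\Z$-torsion.
\item[iii)] \Hre\ holds if and only if $F_{\Sg}$ is acyclic.
\end{itemize}
\end{proposition}
\begin{proof}
Let $r=\rk B$. For every field $k$, the ring $k[\Gamma]/(\nabla_b)_{b\in B}=k[\Gamma/\Z B]$ has dimension $d-r$. So among the primes of $R(G)$ containing these $\nabla_b$, the least height is $r$ in residue characteristic $0$, and $r+1$ in each residue characteristic $\ell>0$. By Lemma \ref{acyclic}, $F_{R(G)}$ is acyclic exactly when, for all nonempty $B$ and all primes $\ell$,
$$\wt H_i(\Sigma_B;\Q)=0\ \text{ for } i\geq r-1,\qquad \wt H_i(\Sigma_B;\mathbb F_\ell)=0\ \text{ for } i\geq r.$$
By universal coefficients this is \Hlo.

Under \Hlo, multiplication by $\ell$ is injective on $DM^*_\T(X)$ if and only if $F_{\mathbb F_\ell[\Gamma]}$ is acyclic. By the lemma this means $\wt H_i(\Sigma_B;\mathbb F_\ell)=0$ for $i\geq r-1$. Requiring this for all $\ell$ is \Hup. Finally, iii) follows from the lemma because $(b)_{b\in B}\subset\Sg$ is a prime of height $r$.
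\end{proof}

\section{Recalls on equivariant K-theory}

Let $M$ be a $G$-manifold of finite type, and let $T^*_GM$ be the space of covectors vanishing on the orbits. For $p\in\Z/2$ we use two theories.
\begin{itemize}
\item $\bK^p(M)$ is the equivariant K-theory without support conditions, that is, $K^p_G$ of any compact $G$-space homotopy equivalent to $M$. In particular $\bK^p(M_X^\T)=K^p_G(S_X^\T)$.
\item $\bE^p(M)=K^p_G(T^*_GM)$ has compact supports. The sum $\bE^*(M)$ is a module over $\bK^*(M)$.
\end{itemize}
We add a subscript when the group is not $G$. Atiyah's index is an $R(G)$-linear map $\ind:\bE^0(M)\to\mathcal C[\Gamma]$, recording multiplicities. It defines the pairing
$$\langle\sigma,\alpha\rangle=\ind(\sigma\alpha)(0),\qquad\sigma\in\bE^p(M),\quad\alpha\in\bK^p(M).$$
We need the following facts from \cite{At}; see also \cite[Section 2]{Pa}.

\smallskip\noindent
(K1) For an invariant open set $j:U\hookrightarrow M$, extension by zero $j_*:\bE^0(U)\to\bE^0(M)$ preserves the index. Hence $\langle j_*\sigma,\alpha\rangle=\langle\sigma,j^*\alpha\rangle$.

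\smallskip\noindent
(K2) Let $N\to Z$ be a real $G$-vector bundle. Invariant metrics and an invariant metric connection give coordinates $(x,\xi,v,w)$ on $T^*N$, with $\xi\in T^*_xZ$ and $v,w\in N_x$. The space $T^*_GN$ is defined by
\begin{equation}\label{moment}
\xi(y_Z(x))+(w,L_yv)=0\qquad\text{for all }y\in\mathfrak g.
\end{equation}
Here $y_Z$ is the vector field of $y$ on $Z$, and $L_yv$ is the vertical part of its vector field on $N$. Multiplication by the Thom class of $N\otimes\C$, in the variable $v+iw$, is a $\bK^*(Z)$-linear map $s_!:\bE^*(Z)\to\bE^*(N)$ that preserves the index.

\smallskip\noindent
(K3) For a finite subgroup $L$, the index on $\bE^0(G/L)=R(L)$ is induction from $L$ to $G$.

\smallskip\noindent
(K4) Suppose that a subtorus $H$ acts trivially on $M$. A splitting $G=H\times G/H$ gives
$$\bK^p(M)=R(H)\otimes\bK^p_{G/H}(M),\qquad\bE^p(M)=R(H)\otimes\bE^p_{G/H}(M),$$
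and the index is $R(H)$-linear. So both groups are graded by the characters $\chi$ of $H$, and degree $\chi$ pairs only with degree $-\chi$.

\smallskip
We write $\bH(M)=H^*_{c,G}(T^*_GM)$, with real coefficients. The infinitesimal index \cite{DPV2} is an $\Sg$-linear map from $\bH(M)$ to distributions on $V$, compatible with extension by zero. By \cite{DPV3} it gives a graded isomorphism
\begin{equation}\label{infdex}
\bH(M_X)\cong\wt{\mathcal G}(X).
\end{equation}

\section{Duality in equivariant K-theory}

In this section $M$ is any $G$-manifold of finite type. A subtorus $H$ \emph{occurs} in $M$ if it is the identity component of the stabilizer of some point, and these points form the \emph{stratum} $M_H$. Only finitely many subtori occur. The manifolds $M^H$, $M\setminus M^H$ and $M_H$ have finite type.

For any subtorus $H$, a generic circle $C\subseteq H$ satisfies $M^C=M^H$. The normal bundle of $i:M^H\hookrightarrow M$ then has an invariant complex structure with positive $C$-weights. A choice of Thom class gives a Gysin map $i_*:\bK^p(M^H)\to\bK^p(M)$.

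\begin{definition}
A homomorphism $\phi:\bK^p(M)\to\Z$ is \emph{admissible} if, for every $H$ occurring in $M$, the form $\phi\circ i_*$ vanishes on all but finitely many of the components (K4) of $\bK^p(M^H)$.
\end{definition}
Two Thom classes differ by a unit, which has finitely many components. So the choice does not matter.

\begin{theorem}\label{duality}
The map
$$\bE^p(M)\longrightarrow\Hom_\Z(\bK^p(M),\Z),\qquad\sigma\longmapsto\langle\sigma,\cdot\,\rangle,$$
has as kernel the $\Z$-torsion subgroup, and as image the admissible forms. Moreover $\Tors\bE^{p+1}(M)\cong\Tors\bK^p(M)$ as abelian groups.
\end{theorem}

We begin with locally free actions. A related nondegeneracy statement for quotients by finite groups appears in \cite{BS}.

\begin{lemma}\label{free}
If all stabilizers are finite, then $\bK^p(M)$ and $\bE^p(M)$ are finitely generated abelian groups, their pairing is perfect modulo torsion, and $\Tors\bE^{p+1}(M)\cong\Hom(\Tors\bK^p(M),\Q/\Z)$.
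\end{lemma}
\begin{proof}
K-theory with coefficients in $\Q/\Z$ fits in an exact sequence
\begin{equation}\label{uct}
0\to\bE^p(M)\otimes\Q/\Z\to\bE^p(M;\Q/\Z)\to\Tors\bE^{p+1}(M)\to0.
\end{equation}
Call \emph{trace} any homomorphism $t:\bE^0(M;\Q/\Z)\to\Q/\Z$ extending $\sigma\otimes q\mapsto q\ind(\sigma)(0)$. Traces exist because $\Q/\Z$ is injective. We claim that the integral groups are finitely generated, and that for every trace the map
$$D_t:\bE^p(M;\Q/\Z)\to\Hom(\bK^p(M),\Q/\Z),\qquad D_t(\sigma)(\alpha)=t(\sigma\alpha),$$
is bijective.

For an orbit $G/L$ the odd groups vanish. By (K3) the pairing on $R(L)$ is $\dim(\sigma\otimes\alpha)^L$, which is perfect. So the claim holds for orbits.

The claim passes from $Z$ to a vector bundle $N\to Z$. Indeed, the action on $Z$ is locally free, so \eqref{moment} determines the component of $\xi$ orthogonal to $T^*_GZ$. Thus $T^*_GN$ is the pullback of $N\otimes\C$ to $T^*_GZ$, and $s_!$ is the Thom isomorphism. By (K2), $t\circ s_!$ is a trace.

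The claim also passes from open sets $U_1$, $U_2$, $U_1\cap U_2$ to $U_1\cup U_2$. By (K1), a trace on the union induces traces on the three open sets. As in ordinary Poincar\'e duality, the maps $D_t$ send the Mayer-Vietoris sequence of $\bE(-;\Q/\Z)$ to the dual of that of $\bK$, commuting up to sign. The five lemma applies.

By equivariant Morse theory \cite{Wa}, $M$ is built from finitely many handles. So $M=U_1\cup U_2$, where $U_1$ has one handle fewer and
$$U_2=G\times_L(W_-\times W_+),\qquad U_1\cap U_2=G\times_L((W_-\setminus0)\times W_+)$$
for representations $W_\pm$ of a finite group $L$. These are vector bundles over an orbit and over the closed manifold $G\times_LS(W_-)$, whose dimension is less than $\dim M$. The claim follows by induction on the dimension and on the number of handles.

The maximal divisible subgroups of the source and the target of $D_t$ are $\bE^p(M)\otimes\Q/\Z$ and $\Hom(\bK^p(M),\Z)\otimes\Q/\Z$. A map of lattices that is bijective after tensoring with $\Q/\Z$ is bijective, so the pairing is perfect modulo torsion. Passing to the quotients by the divisible subgroups and using \eqref{uct} gives the last assertion.
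\end{proof}

The next lemma is the argument of Atiyah and Bott \cite[Section 13]{AB}.

\begin{lemma}\label{gysin}
Let $H$ be a subtorus, $Z=M^H$ and $U=M\setminus Z$. The sequence
$$0\to\bK^p(Z)\xrightarrow{i_*}\bK^p(M)\xrightarrow{j^*}\bK^p(U)\to0$$
is exact, and it splits over $\Z$.
\end{lemma}
\begin{proof}
Grade $\bK^*(Z)$ by the weights of the circle $C$. Up to a unit, $i^*i_*$ is multiplication by $e=\sum_k(-1)^k\Lambda^kN$, where $N$ is the normal bundle. On each component of $Z$, the lowest and highest terms of $e$ are the units $1$ and $\pm\det N$. By division with remainder, multiplication by $e$ is injective and its image is a direct summand over $\Z$. So $i_*$ has a $\Z$-linear left inverse, and the Gysin sequence breaks up as stated.
\end{proof}

The following lemma goes back to Atiyah and Singer; compare \cite{At,Pa}.

\begin{lemma}\label{symbols}
With the same notation, there is a map $i^!:\bE^p(M)\to\bE^p(Z)$ such that $\langle\sigma,i_*\alpha\rangle=\langle i^!\sigma,\alpha\rangle$. If $H$ is maximal among the subtori occurring in $M$, then
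$$0\to\bE^p(U)\xrightarrow{j_*}\bE^p(M)\xrightarrow{i^!}\bE^p(Z)\to0$$
is a split exact sequence of $R(G)$-modules.
\end{lemma}
\begin{proof}
Identify $N$ with a tubular neighbourhood of $Z$, and use the coordinates of (K2). The part of $T^*_GM$ over $Z$ is $Y=\{v=0\}=T^*_GZ\times_ZN$. Let $\beta$ be the Thom class defining $i_*$. There is a unique Thom class $\beta'$ of $N$ such that $\beta'(w)\beta(v)$ is the Thom class of $N\otimes\C$. Define $i^!$ by $\sigma|_Y=i^!\sigma\cdot\beta'(w)$.

The class $i_*\alpha=\alpha\beta(v)$ is supported on $Y$, so its product with $\sigma$ depends only on $\sigma|_Y$. This product is therefore $i^!\sigma\cdot\alpha\,\beta'(w)\beta(v)$, that is, the extension by zero of $s_!(i^!\sigma\cdot\alpha)$. Now (K1) and (K2) give the first assertion.

If $H$ is maximal, all orbits in $Z$ have the same dimension. So $T^*_GZ$ is a subbundle of $T^*Z$, with an orthogonal projection $\pi$. Let $y$ span the Lie algebra of $C$, and define
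$$\rho:T^*_GN\to Y,\qquad\rho(x,\xi,v,w)=(x,\pi\xi,0,w+L_yv).$$
This is an equivariant retraction. Since $y_Z=0$, equation \eqref{moment} gives $|w+L_yv|^2=|w|^2+|L_yv|^2$, and $L_y$ is invertible. Hence $v$ and $w$ are bounded on the preimage of a compact set. By \eqref{moment}, so is $\xi-\pi\xi$. Thus $\rho$ is proper. Then $\rho^*$, followed by extension by zero, is a section of the restriction to $Y$. It splits the exact sequence of the pair $(T^*_GM,Y)$.
\end{proof}

Removing the strata one at a time, we obtain
\begin{equation}\label{strata}
\bK^p(M)\cong\bigoplus_H\bK^p(M_H),\qquad\bE^p(M)\cong\bigoplus_H\bE^p(M_H).
\end{equation}
The first isomorphism is one of abelian groups, and the second is one of $R(G)$-modules.

\subsection{Proof of Theorem \ref{duality}}
By (K4) and Lemma \ref{free} for $G/H$, the theorem holds for each stratum $M_H$. The assertion on torsion subgroups then follows from \eqref{strata}. Every form $\langle\sigma,\cdot\,\rangle$ is admissible by Lemma \ref{symbols}, since $i^!\sigma$ has finitely many components.

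For the rest we use induction on the number of strata. Let $H$ be maximal, $Z=M^H=M_H$ and $U=M\setminus Z$.

Suppose that $\langle\sigma,\cdot\,\rangle=0$. Then $i^!\sigma$ pairs trivially with $\bK^p(Z)$, so it is torsion. Hence $m\sigma=j_*\sigma'$ for some $m>0$ and some $\sigma'$. Since $j^*$ is onto, $\sigma'$ pairs trivially with $\bK^p(U)$. By induction $\sigma'$ is torsion, and so is $\sigma$. Conversely, torsion classes clearly pair trivially.

Now let $\phi$ be admissible. Then $\phi\circ i_*$ is represented by a class in $\bE^p(Z)$, which we write as $i^!\sigma$. The admissible form $\phi-\langle\sigma,\cdot\,\rangle$ vanishes on the image of $i_*$, so it equals $\psi\circ j^*$ for a form $\psi$ on $\bK^p(U)$.

Let $H'$ occur in $U$. The restriction $\bK^p(M^{H'})\to\bK^p(U^{H'})$ is onto, by Lemma \ref{gysin} applied to $M^{H'}$. It preserves the grading by characters of $H'$ and commutes with the Gysin maps. So $\psi$ is admissible. By induction $\psi=\langle\sigma',\cdot\,\rangle$, and then $\phi=\langle\sigma+j_*\sigma',\cdot\,\rangle$. \qed

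\subsection{Ext functor and duality}
The Ext duality that \cite[Section 3.3]{CM} establishes for DPV modules also holds on every $M$.

\begin{corollary}
For every $k$ there is an isomorphism of $R(G)$-modules
$$\Ext^k_{R(G)}\bigl(\bE^p(M)/\Tors,\,R(G)\bigr)\cong\bigoplus_{\dim G/H=k}\bK^p(M_H)/\Tors.$$
The right hand sides are the successive quotients of a filtration of $\bK^p(M)/\Tors$.
\end{corollary}
\begin{proof}
Let $W$ be an $R(G/H)$-module that is free of finite rank over $\Z$. By \cite[Proposition 3.5]{CM}, $\Ext^*_{R(G/H)}(W,R(G/H))$ is $\Hom_\Z(W,\Z)$, placed in degree $\dim G/H$. Apply this to $W=\bE^p_{G/H}(M_H)/\Tors$, and use Lemma \ref{free}, flat base change to $R(G)$, and \eqref{strata}. The filtration comes from Lemma \ref{gysin}, removing the strata in order of increasing orbit dimension.
\end{proof}

\section{Geometric realization of DM and DPV modules and of their duals}

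We can now state the main result. In this section $M=M_X^\T$.

\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
\item[a)] $K^1_G(S_X^\T)=0$ if and only if \Hlo\ holds. In this case the natural map $DM^*_\T(X)\to K^0_G(S_X^\T)$ is an isomorphism of $R(G)$-algebras.
\item[b)] $K^1_G(T^*_GM)=0$ if and only if \Hup\ holds. In this case the index is an isomorphism $K^0_G(T^*_GM)\cong\wt{\mathcal F}_\T(X)$ of $R(G)$-modules.
\item[c)] Each of the conditions $H^{odd}_G(M)=0$ and $H^{odd}_{c,G}(T^*_GM)=0$ is equivalent to \Hre. In this case $H^*_G(M)=D^*_\T(X)$, and the infinitesimal index is an isomorphism $H^*_{c,G}(T^*_GM)\cong\wt{\mathcal G}_\T(X)$ of graded $\Sg$-modules.
\end{itemize}
\end{theorem}

The proof compares $G$ with larger tori. Number the elements of $X$ as $a_1,\dots,a_n$. Let $G_j=G\times(\mathbb S^1)^j$, where the $k$-th circle rotates the $k$-th coordinate, and let $t_k$ be the standard character of that circle. Put
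$$P=R(G_n)=R(G)[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad x_{a_k}=1-\tau_{a_k}t_k,\qquad u_k=1-t_k.$$
The ring $P$ is a localization of $R(G)[x]$, so it is flat over $\Z[x]$. Put $Q=P/IP$ and $A^p_j=\bK^p_{G_j}(M)$. The Gysin sequence of the character $t_j$ gives exact sequences of $P$-modules
\begin{equation}\label{step}
0\to A^p_j/u_jA^p_j\to A^p_{j-1}\to\ker(u_j\mid A^{p+1}_j)\to0.
\end{equation}

We have the standard computation
\begin{equation}\label{top}
A^0_n=Q,\qquad A^1_n=0.
\end{equation}
Indeed, suppose first that $\Delta=2^X\setminus\T$ is the simplex on $X\setminus B$. Then $M$ retracts onto a $G_n$-orbit, whose stabilizer has representation ring $P/(x_b)_{b\in B}=Q$. Otherwise $\Delta$ is the union of two smaller complexes, with ideals $I_1$ and $I_2$, and $I=I_1\cap I_2$. Then \eqref{top} follows by induction from the Mayer-Vietoris sequence and the exact sequence
$$0\to Q\to P/I_1P\oplus P/I_2P\to P/(I_1+I_2)P\to0.$$
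By \eqref{step} and \eqref{top}, all the $A^p_j$ are finitely generated over $P$.

\begin{lemma}\label{regular}
We have $\bK^1(M)=0$ if and only if $F_{R(G)}$ is acyclic, and then $\bK^0(M)=DM^*_\T(X)$. Likewise $H^{odd}_G(M)=0$ if and only if $F_{\Sg}$ is acyclic, and then $H^*_G(M)=D^*_\T(X)$.
\end{lemma}
\begin{proof}
Since $F_P$ resolves $Q$ and $R(G)=P/(u_1,\dots,u_n)$, the homology of $F_{R(G)}$ is the Koszul homology of $u_1,\dots,u_n$ on $Q$. This homology and the modules $A^p_0$ are killed by all the $u_k$. So we may localize at a maximal ideal of $P$ containing all the $u_k$. There, acyclicity means that each $u_j$ is injective on $Q/(u_{j+1},\dots,u_n)Q$.

If this holds, descending induction from \eqref{top} using \eqref{step} gives $A^1_j=0$ and $A^0_j=Q/(u_{j+1},\dots,u_n)Q$. For $j=0$ this is the desired computation.

Conversely, if $A^1_{j-1}=0$, then \eqref{step} and Nakayama's lemma show that $A^1_j=0$ and that $u_j$ is injective on $A^0_j$. So $A^1_0=0$ forces this for all $j$. Then $A^0_{j-1}=A^0_j/u_jA^0_j$ for all $j$, and the sequence is regular.

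In cohomology the same proof works with $P=\Sg[t_1,\dots,t_n]$, $x_{a_k}=a_k+t_k$, $u_k=t_k$, and the graded Nakayama lemma. This case is also contained in \cite{LMM}.
\end{proof}

One more lemma is needed for the necessity of \Hup.

\begin{lemma}\label{torsion}
Suppose that $G$ acts on $M$ with finite stabilizers. If $\bK^0(M)$ is torsion free and $\bK^1(M)$ is finite, then $\bK^1(M)=0$.
\end{lemma}
\begin{proof}
Put $\Lambda=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. The ring $Q$ embeds in the product of the rings $P/(x_b)_{b\in B}$, $B\notin\Sigma$. Each of these is finite over $\Lambda$, because $\Z B$ has finite index in $\Gamma$. So all the $A^p_j$ are finitely generated over $\Lambda$.

Fix a prime number $\ell$ and localize everything at $(\ell,u_1,\dots,u_n)\subset\Lambda$. Then $A^p_j$ is a module over the regular local ring $\Lambda_j=\Lambda/(u_{j+1},\dots,u_n)$. We show by induction that, over $\Lambda_j$, the module $A^0_j$ is torsion free and $A^1_j$ is torsion. For $j=0$ this is the hypothesis.

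Assume it for $j-1$ and put $u=u_j$. Then $A^1_{j-1}$ vanishes at the prime $(u)$ of $\Lambda_j$, where the local ring is a discrete valuation ring. By \eqref{step} and Nakayama's lemma, $(A^1_j)_{(u)}=0$ and $(A^0_j)_{(u)}$ is torsion free. Thus $A^1_j$ is torsion, and the torsion submodule $N$ of $A^0_j$ satisfies $N_{(u)}=0$. So $N/uN$ is torsion over $\Lambda_{j-1}$. As $A^0_j/N$ is torsion free, $N/uN$ embeds in $A^0_j/uA^0_j\subseteq A^0_{j-1}$. Hence $N=uN$, and $N=0$. This completes the induction.

Now \eqref{step} gives $A^1_{j-1}=A^1_j/u_jA^1_j$ for all $j$. Since $A^1_n=0$, the group $\bK^1(M)$ vanishes at $\ell$, and $\ell$ was arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The subtori occurring in $M$ are the $G_{\s}$ with $X\cap\s\notin\Sigma$. Both the fixed locus and the stratum of $G_{\s}$ are spaces of the same kind as $M$, for the list $X\cap\s$ and the torus $G/G_{\s}$. The complex of the fixed locus is $\Sigma_{X\cap\s}$. The complex of the stratum is obtained from it by adding the sublists that do not span $\s$.

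\smallskip
\emph{Part a).} This follows from Lemmas \ref{model} and \ref{regular} and Proposition \ref{algebra}.

\smallskip
\emph{Part b).} Assume \Hup. By a) and Proposition \ref{algebra}, $\bK^1(M)=0$ and $\bK^0(M)=DM^*_\T(X)$ is torsion free. By Theorem \ref{duality}, $\bE^1(M)=0$, and the index identifies $\bE^0(M)$ with the group of those $f\in\mathcal C[\Gamma]$ that are killed by $\mathcal J^\nabla_\T$ and are admissible as forms on $\bK^0(M)$.

Let $G_{\s}$ occur in $M$. The complex $\Sigma_{X\cap\s}$ inherits \Hlo. So by a) and (K4), the module $\bK^0(M^{G_{\s}})$ is generated by $1$ over $R(G)$. Its homogeneous components are therefore spanned by the $\tau_\gamma$, with $\gamma$ running through one coset of $\Gamma\cap\s$. The normal bundle is the trivial bundle with weights $X\setminus\s$, and for a suitable Thom class $i_*\tau_\gamma=\tau_\gamma\nabla_{X\setminus\s}$. The form $f$ takes the value $(\nabla_{X\setminus\s}f)(-\gamma)$ on this element.

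So admissibility at $G_{\s}$ says that $\nabla_{X\setminus\s}f$ is supported on finitely many translates of $\s$. For the remaining rational subspaces we have $X\setminus\s\in\T$, and so $\nabla_{X\setminus\s}f=0$. The image of the index is thus $\wt{\mathcal F}_\T(X)$.

Conversely, assume $\bE^1(M)=0$. By \eqref{strata} and (K4), $\bE^1_{G/H}(M_H)=0$ for every stratum. By Lemma \ref{free}, $\bK^0_{G/H}(M_H)$ is torsion free and $\bK^1_{G/H}(M_H)$ is finite. By Lemma \ref{torsion} the latter group is zero. Then \eqref{strata} shows that $\bK^1(M)=0$ and that $\bK^0(M)$ is torsion free. By a) and Proposition \ref{algebra}, \Hup\ holds.

\smallskip
\emph{Part c).} The assertions on $H^*_G(M)$ follow from Lemma \ref{regular} and Proposition \ref{algebra}.

The exact sequences of Lemmas \ref{gysin} and \ref{symbols} also exist for $H^*_G$ and $\bH$, with even shifts of degree. For the first, the Euler class is a non-zero-divisor by \cite[Section 13]{AB}. For the second, one uses the same proper retraction $\rho$. Hence, for either theory, the odd part vanishes on $M$ if and only if it vanishes on every stratum. On a stratum $Z=M_H$, Poincar\'e duality for the oriented even-dimensional orbifold $T^*_GZ/(G/H)$ makes $\bH_{G/H}(Z)$ dual to $H^*_{G/H}(Z)$, preserving parity. So the two vanishing conditions are equivalent.

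Assume that they hold, and write $W[J]$ for the submodule of a module $W$ killed by $J=\mathcal J^\partial_\T$. The ideal $J$ maps to zero in $H^*_G(M)$, so it kills $\bH$ of every locally closed union of strata of $M$. By \eqref{infdex}, it remains to show that extension by zero gives an isomorphism $\bH(M)\cong\bH(M_X)[J]$.

Let $Z$ be the stratum of $G_{\s}$ in $M_X$, let $Z'=Z\cap M$, and put $G'=G/G_{\s}$. We first show that
\begin{equation}\label{onestratum}
\bH(Z')\cong\bH(Z)[J].
\end{equation}
The ring $H^*_{G'}(Z)$ has no odd part by Proposition \ref{families} i), and $H^*_{G'}(Z')$ has none by assumption. By Lemma \ref{regular}, the restriction $H^*_{G'}(Z)\to H^*_{G'}(Z')$ is the quotient by the elements $d_{(X\cap\s)\setminus B}$, $B\in\Sigma_{X\cap\s}$. This is also true when $Z'$ is empty. Transposing and extending scalars to $\Sg$, we see that $\bH(Z')\to\bH(Z)$ is injective, and that its image is the submodule killed by these elements.

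Now $J$ contains $d_{X\setminus B}=d_{X\setminus\s}\,d_{(X\cap\s)\setminus B}$. The factor $d_{X\setminus\s}$ is injective on $\bH(Z)=H^*(BG_{\s})\otimes\bH_{G'}(Z)$, because its leading term, its restriction to $\s^\perp$, is nonzero. So $\bH(Z)[J]$ lies in the image, which proves \eqref{onestratum}.

Finally, add the strata of $M_X$ one at a time, starting with the open one. Let $U$ be an open union of strata, $Z\subseteq U$ a closed stratum of maximal stabilizer, and $U_0=U\setminus Z$. Extension by zero maps the first of the following exact rows to the second:
$$\begin{array}{ccccccccc}
0&\to&\bH(U_0\cap M)&\to&\bH(U\cap M)&\to&\bH(Z')&\to&0\\[2pt]
0&\to&\bH(U_0)[J]&\to&\bH(U)[J]&\to&\bH(Z)[J].&&
\end{array}$$
The outer maps are bijective, by induction and by \eqref{onestratum}. Hence so is the middle one. \qed

\section{The case of local DM modules}

Assume that $X$ lies in an open half-space. A \emph{big cell} $\Omega$ is a connected component of the complement in $C(X)$ of the cones $C(B)$ with $\rk B<d$. On $\Omega$, the partition function $\mathcal P_X$ agrees with a quasi-polynomial $q_\Omega$, and the spline agrees with a polynomial $p_\Omega$. The \emph{local modules} are
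$$DM_\Omega(X)=R(G)\,q_\Omega,\qquad D_\Omega(X)=\Sg\,p_\Omega.$$
Put $\T=\{A\mid\Omega\not\subseteq C(X\setminus A)\}$ and $M_X^\Omega=M_X^\T$. The following statement contains Conjectures 6.1 and 6.2 of \cite{CM}.

\begin{theorem}\label{local}
We have $K^1_G(T^*_GM_X^\Omega)=0$. The index and the infinitesimal index give isomorphisms
$$K^0_G(T^*_GM_X^\Omega)\cong DM_\Omega(X),\qquad H^*_{c,G}(T^*_GM_X^\Omega)\cong D_\Omega(X)$$
of $R(G)$-modules and of graded $\Sg$-modules respectively.
\end{theorem}

We need the description of the local modules by equations, which is stated without proof in \cite[Section 2.4]{CM}. It is a form of the description of the K-ring of a toric variety through its Ehrhart polynomial; see \cite{MoS}. We prove it by the usual shelling argument.

\begin{lemma}\label{cyclic}
$DM_\Omega(X)=DM_\T(X)$ and $D_\Omega(X)=D_\T(X)$.
\end{lemma}
\begin{proof}
Each cone $C(B)$ either contains $\Omega$ or is disjoint from it. We have $\nabla_A\mathcal P_X=\mathcal P_{X\setminus A}$, and a quasi-polynomial is determined by its values on a translate of an open cone. Therefore $\nabla_Aq_\Omega=0$ for $A\in\T$. For the same reason, if $B$ is a basis with $\Omega\subseteq C(B)$, then $\nabla_{X\setminus B}q_\Omega$ is the indicator function of $\Z B$.

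Fix $\lambda\in\Omega$ and consider the simple polytope $\Pi=\{y\in\R^X_{\geq0}\mid\sum y_aa=\lambda\}$. Its face $\Pi_A$, where the coordinates in $A$ vanish, is empty exactly when $A\in\T$. Order the vertices $v_1,\dots,v_m$ by a generic height function. The support $B_i$ of $v_i$ is a basis, and the edges at $v_i$ are indexed by $X\setminus B_i$. Write $X\setminus B_i=D_i\sqcup U_i$, according to whether the edge goes down or up. Then $v_i$ is the lowest vertex of $\Pi_A$ exactly when $D_i\subseteq A\subseteq X\setminus B_i$. It is also the highest vertex of $\Pi_{U_i}$.

Let $\mathcal I_i\subseteq DM^*_\T(X)$ be the ideal generated by the $\nabla_{D_j}$ with $j\geq i$, and put $\mathcal I_{m+1}=0$. Since $D_1=\emptyset$, the ideal $\mathcal I_1$ is the whole ring. For $b\in B_i$, the face $\Pi_{D_i\cup\{b\}}$ is empty or has a lowest vertex $v_j$ with $j>i$. In both cases $\nabla_b\nabla_{D_i}\in\mathcal I_{i+1}$. So $DM^*_\T(X)$ is spanned over $\Z$ by the elements
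$$e_{i,\gamma}=\tau_\gamma\nabla_{D_i},$$
where $\gamma$ runs through a set of representatives of $\Gamma/\Z B_i$.

With the same representatives, put $f_{j,\delta}=\tau_{-\delta}\nabla_{U_j}q_\Omega$. For $i>j$ the faces $\Pi_{D_i}$ and $\Pi_{U_j}$ are disjoint, so $D_i\cup U_j\in\T$ and $e_{i,\gamma}f_{j,\delta}=0$. For $i=j$, the value $(e_{i,\gamma}f_{i,\delta})(0)$ is $1$ if $\gamma=\delta$ and $0$ otherwise. The matrix of the pairing is thus unitriangular. Hence the $e_{i,\gamma}$ are a basis of $DM^*_\T(X)$, and the $f_{j,\delta}\in DM_\Omega(X)$ are a basis of its dual $DM_\T(X)$.

In the differentiable case, $d_Ap_\Omega=0$ for $A\in\T$, and $d_{X\setminus B_i}p_\Omega$ is a nonzero constant. The same argument applies to the elements $d_{D_i}$ and $d_{U_j}p_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
For $\lambda\in\Omega$ we have $\Sigma=\{B\mid\lambda\notin C(B)\}$. By Proposition \ref{families} ii), \Hup\ holds, and hence so does \Hre. The family $\T$ contains the cocircuits, so $\wt{\mathcal F}_\T(X)=DM_\T(X)$ and $\wt{\mathcal G}_\T(X)=D_\T(X)$. Theorem \ref{main} and Lemma \ref{cyclic} complete the proof.
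\end{proof}

\end{document}
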